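# The Inhomogeneous Phase of the Gross-Neveu Model in 2+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the renormalized large-$N$ Gross-Neveu model in 2+1 dimensions has an inhomogeneous phase, contrary to the conclusion drawn from stability analysis and numerical minimization. At low temperature $T$ and chemical potential $\mu$ close to the fermion mass $M$, a doubly periodic field has a lower effective potential than every constant, and all nearly minimizing fields are modulated on a finite length scale. The first statement follows from a trial state, the second from a convexity form of Hadamard's inequality. This inequality also shows that only constants minimize if $\cosh(\mu/T)\le2$, or if $T=0$ and $\mu\le M/2$. Fields depending on a single coordinate never do better than constants.

## I. Introduction and Results

Our subject is the effective potential $\Omega$ of the Gross-Neveu model [1] with $N\to\infty$ four-component flavors in two space dimensions. For a static field $\sigma$, per flavor and unit area, it is formally

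$$\Omega(\sigma)=\frac{\|\sigma\|^2}{2g}-T\sum_{\omega\in\pi T(2\mathbb Z+1)}\mathcal T\log\big(\omega^2+(H_\sigma-\mu)^2\big),\qquad H_\sigma=-i\tau_1\partial_1-i\tau_2\partial_2+\tau_3\sigma.\tag1$$

Here the $\tau_j$ are the Pauli matrices, $\mu,T\ge0$, and $\mathcal T$ is the trace per unit area. A *field* is a smooth real function on $\mathbb R^2$, periodic with respect to some lattice. We write $\langle\cdot\rangle$ for the spatial mean, $\sigma_q$ for the Fourier coefficients, and $\|\sigma\|^2=\langle\sigma^2\rangle$.

We renormalize (1) with a proper time cutoff $\Lambda$. Let

$$\vartheta(t)=\sqrt{4\pi t}\;T\sum_\omega e^{-t\omega^2}=\sum_{j\in\mathbb Z}(-1)^je^{-j^2/4tT^2}\in(0,1],$$

with $\vartheta=1$ at $T=0$. Choosing $1/g=\Lambda\pi^{-3/2}-M/\pi$ with $M>0$ and dropping a constant, one obtains

$$\Omega^\Lambda(\sigma)=\int_{\Lambda^{-2}}^\infty\frac{I_t(\sigma)\,dt}{\sqrt{4\pi}\,t^{3/2}}-\frac{M\|\sigma\|^2}{2\pi},\qquad I_t(\sigma)=\vartheta(t)\,\mathcal Te^{-t(H_\sigma-\mu)^2}-\frac1{2\pi t}-\frac{\mu^2-\|\sigma\|^2}{2\pi}.\tag2$$

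The object of study is $\Omega=\lim_{\Lambda\to\infty}\Omega^\Lambda$. By Lemma 2 below it has the usual form

$$\Omega(\sigma)=\Omega_0(\sigma)-\mathcal T\,n(H_\sigma),\qquad n(\lambda)=T\sum_\pm\log\big(1+e^{-(|\lambda|\pm\mu)/T}\big),\tag3$$

where $\Omega_0$ is the value at $\mu=T=0$. At $T=0$ one has $n(\lambda)=(\mu-|\lambda|)_+$.

On constants $\sigma=m$, $\Omega$ reduces to the well known potential [2]

$$V(m)=V_0(m)-\frac1{2\pi}\int_{m^2}^\infty n(\sqrt s)\,ds,\qquad V_0(m)=\frac{|m|^3}{3\pi}-\frac{Mm^2}{2\pi}.\tag4$$

Put $f(s)=\sqrt s+n(\sqrt s)$. This function is nondecreasing, and $dV/d(m^2)=(f(m^2)-M)/2\pi$. At $T=0$ one has $\min V=-\max(M,\mu)^3/6\pi$, and the minimizing constant jumps from $\pm M$ to $0$ at $\mu=M$.

In 1+1 dimensions the corresponding transition is preempted by a crystal [3]. Whether this happens in 2+1 dimensions has been investigated repeatedly, and the prevailing answer is no. Stripes were found to be at best degenerate with constants [4,6]. The inhomogeneous regions seen at finite cutoff disappear when the cutoff is removed [5,6,7]. In [8] the stability of the homogeneous minimum against infinitesimal modulations is proved, and the absence of an inhomogeneous phase is argued from it. We know of no earlier proof or counterexample for the global statement.

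For the many-electron system with attractive delta interaction, Lehmann [9] proved that constant fields are the global minima. He applied Hadamard's inequality to the functional determinant in momentum space, where the column norms depend on the field only through $\|\sigma\|$. Here the analogous bound is

$$\Omega(\sigma)\ge V(\|\sigma\|).\tag5$$

In Theorem 1 we prove (5) for $\cosh(\mu/T)\le2$, and a substitute for $T=0$, $\mu\le M/2$. We also use wave packets as columns, to show that a field which beats the constants must oscillate on a finite scale.

Theorem 2 is the main result. There we use localized trial states. We construct a doubly periodic field $\sigma_*$ with

$$\Omega(\sigma_*)<\min_mV(m)\tag6$$

for all $(\mu,T)$ in a neighborhood of the segment $T=0$, $0.9999M\le\mu\le M$. Thus the renormalized model does have an inhomogeneous phase. In particular, at $T=0$ the vacuum ceases to be the global minimum at some $\mu_c$ with $M/2\le\mu_c<0.9999M$, and not at $M$.

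Theorem 3 shows that (5) holds for all $\mu$ and $T$ if $\sigma$ depends on one coordinate only. Hence no search among stripes can detect (6). A bare mass is added in section III.

The mechanism behind (6) is easy to describe. Take $\mu=M=1$ and dig a wide, shallow hole $\sigma^2=1-4\pi u^2$ with $\int u^2=1$. To leading order, filling its lowest level changes the energy by

$$\int|\nabla u|^2-2\pi\int u^4.\tag7$$

This vanishes for Gaussians but is negative for suitable $u$. That is the observation of Lieb and Thirring [10] that, for eigenvalue sums in two dimensions, a single bound state beats the semiclassical constant; see [11] for periodic potentials. Bags of this kind in 1+1 dimensions go back to [12]. The convexity form of Hadamard's inequality used below is due to Peierls, and its wave packet version to Berezin and Lieb; see [13].

We do not determine the boundary of the inhomogeneous phase, or the existence and shape of an exact minimizer inside it. All statements concern static fields at $N=\infty$. Since (6) is an upper bound, admitting time dependent fields cannot invalidate it.

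## II. Proof of Theorems

By scaling we set $M=1$. We often write $H$ for $H_\sigma$. One has

$$H^2=-\Delta+\sigma^2+\tau_1\partial_2\sigma-\tau_2\partial_1\sigma,\tag8$$

and the matrix potential in (8) has eigenvalues $y_\pm=\sigma^2\pm|\nabla\sigma|$. Complex conjugation followed by $\tau_1$ anticommutes with $H$, so $\mathcal T\varphi(H)=\mathcal T\varphi(-H)$ for every function $\varphi$.

Let $N_\sigma(s)=\mathcal T\,1(H^2\le s)$. Applying the min-max principle to (8) in each Bloch fiber shows that $N_\sigma(s)-s/2\pi$ is bounded on $s\ge0$. For a constant field,

$$N_m(s)=\frac{(s-m^2)_+}{2\pi},\qquad \mathcal T\varphi(H_m)=\frac1{2\pi}\int_{|E|\ge|m|}|E|\,\varphi(E)\,dE.\tag9$$

If $B$ is self-adjoint, $\varphi$ is convex and $\psi$ is a unit vector, Jensen's inequality gives

$$(\psi,\varphi(B^2)\psi)\ge\varphi(\|B\psi\|^2).\tag{10}$$

For a matrix $B$ and $\varphi(s)=-\log(\omega^2+s)$, summing (10) over an orthonormal basis yields $|\det(i\omega+B)|\le\prod_j\|(i\omega+B)\psi_j\|$. This is Hadamard's inequality. We use (10) with three choices of vectors.

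**Lemma 1:** *Let $\varphi\ge0$ be convex on $[0,\infty)$.*

*(a) (Plane waves.) One has*

$$\mathcal T\varphi(H_\sigma^2)\ge\frac1{2\pi}\int_{\|\sigma\|^2}^\infty\varphi(s)\,ds=\mathcal T\varphi\big(H_{\|\sigma\|}^2\big).\tag{11}$$

*If $\varphi$ is strictly convex on $(1,\infty)$ and both sides are finite and equal, then $\sigma$ is constant.*

*(b) (Wave packets.) Let $G(x)=(\pi\ell^2)^{-1/2}e^{-x^2/2\ell^2}$, and put*

$$m=G^2*\sigma,\qquad v=G^2*\sigma^2-m^2,\qquad \rho=(\ell^{-1}+\sqrt v)^2.$$

*Then, with the mean taken over $y$,*

$$\mathcal Te^{-t(H_\sigma-\mu)^2}\ge\Big\langle e^{-t\rho(y)}\;\mathcal Te^{-t(H_{m(y)}-\mu)^2}\Big\rangle.\tag{12}$$

*(c) (Localized states.) Let $u$ be real, smooth and radial with $\int u^2=1$. Suppose that $u$ is supported inside a period cell $Q$ and that $\sigma$ is radial on the support of $u$. Then*

$$\mathcal T\varphi(H_\sigma^2)\ge\frac{2\varphi(\varepsilon^2)}{|Q|},\qquad\varepsilon^2=\int\big(|\nabla u|^2+\sigma^2u^2\big).\tag{13}$$

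**Proof:** (a) In each Bloch fiber use the basis $e^{ipx}\xi$, where $\xi$ runs over an orthonormal basis of $\mathbb C^2$. Since $\langle\nabla\sigma\rangle=0$, (8) shows that the squared column norm is $p^2+\|\sigma\|^2$. Summing (10) gives (11).

In the case of equality, almost every plane wave with $|p|>1$ is an eigenvector of $H^2$. Then the matrix potential in (8) equals $\|\sigma\|^2$ times the identity, so $\nabla\sigma=0$.

(b) Let $\xi_\pm$ be orthonormal eigenvectors of $\tau_1p_1+\tau_2p_2+\tau_3m(y)$, with eigenvalues $\pm E$. Put $\psi_\pm(x)=G(x-y)e^{ipx}\xi_\pm$. For $A=e^{-t(H-\mu)^2}$ one has

$$\mathcal TA=\Big\langle\int\frac{d^2p}{(2\pi)^2}\sum_\pm(\psi_\pm,A\psi_\pm)\Big\rangle.$$

Moreover $(H-\mu)\psi_\pm=(\pm E-\mu)\psi_\pm+r$, where

$$r=e^{ipx}\big[-i\tau\cdot\nabla G(x-y)+G(x-y)(\sigma-m(y))\tau_3\big]\xi_\pm.$$

The vector $r$ is orthogonal to $\psi_\pm$, and $\|r\|\le\ell^{-1}+\sqrt{v(y)}$. Hence $\|(H-\mu)\psi_\pm\|^2\le(\pm E-\mu)^2+\rho(y)$, and (10) gives (12).

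(c) The two functions $u\xi$ extend to orthonormal vectors in every Bloch fiber. By symmetry $\int u^2\nabla\sigma=0$, so $\|Hu\xi\|^2=\varepsilon^2$. Complete them to a basis, apply (10) to these two vectors, and use $\varphi\ge0$ for the others. ∎

**Lemma 2:** *The limit $\Omega$ exists and satisfies (3). If $|\nabla\sigma|\le\sigma^2$ everywhere, then*

$$\Omega_0(\sigma)\le\tfrac12\big\langle V_0(\sqrt{y_+})+V_0(\sqrt{y_-})\big\rangle.\tag{14}$$

**Proof:** First let $\mu=T=0$. Lemma 1(a) and the Golden-Thompson inequality [13], applied to (8) in each fiber, give

$$0\le I_t(\sigma)\le\frac1{4\pi t}\sum_\pm\big\langle e^{-ty_\pm}-1+ty_\pm\big\rangle.$$

The right hand side is $O(t)$ as $t\to0$, so the limit $\Omega_0$ exists. For $y\ge0$,

$$\int_0^\infty t^{-5/2}(e^{-ty}-1+ty)\,dt=\tfrac43\sqrt\pi\,y^{3/2}.$$

This gives both $\Omega_0(m)=V_0(m)$ and (14).

Next let $T=0$ and $\mu>0$. Define

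$$\varphi_\Lambda(\lambda)=(4\pi)^{-1/2}\int_{\Lambda^{-2}}^\infty t^{-3/2}e^{-t\lambda^2}dt.$$

Then $\varphi_\Lambda''=-2\delta+2(\Lambda\sqrt\pi)^{-1}e^{-\lambda^2/\Lambda^2}$, and therefore

$$\tfrac12\sum_\pm\varphi_\Lambda(\lambda\pm\mu)-\varphi_\Lambda(\lambda)=-(\mu-|\lambda|)_++\frac1{\Lambda\sqrt\pi}\int_{-\mu}^\mu(\mu-|a|)\,e^{-(\lambda+a)^2/\Lambda^2}da.$$

Since $N_\sigma-N_0$ is bounded, $\mathcal Te^{-(H+a)^2/\Lambda^2}=\Lambda^2/2\pi+O(1)$ uniformly in $|a|\le\mu$. So the last term has trace $\mu^2\Lambda/2\pi^{3/2}+O(1/\Lambda)$. Its divergent part cancels the $\mu^2$ subtraction in (2), which proves (3) at $T=0$.

For $T>0$ use monotone convergence, the symmetry of the spectrum, and the identity

$$(4\pi)^{-1/2}\int_0^\infty t^{-3/2}(1-\vartheta(t))\,e^{-t\lambda^2}dt=2T\log\big(1+e^{-|\lambda|/T}\big).\qquad∎$$

**Theorem 1:** *(i) Suppose that $T>0$ and $\cosh(\mu/T)\le2$, or that $T=0$ and $\mu\le M/2$. Then the global minima of $\Omega$ are exactly the constants which minimize $V$. In the first case (5) holds for every field.*

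*(ii) For every $\delta>0$ there are $q_0,c>0$ with the following property. If $\mu\le2M$, $T\le M$ and $\Omega(\sigma)\le\min V-\delta$, then*

$$\sum_{|q|\ge q_0}|\sigma_q|^2\ge c.\tag{15}$$

*The constants do not depend on $\mu$, $T$ or the period lattice.*

**Proof:** **(i)** We first choose a concave function $\tilde f\ge f$.

In the first case put $x=\sqrt s/T$ and $b=\cosh(\mu/T)$. Then $1/f'(s)=2Tx(\cosh x+b)/\sinh x$, and

$$\sinh^2x\;\frac d{dx}\,\frac{x(\cosh x+b)}{\sinh x}=\sum_{j\ge1}\frac{4^j-2jb}{(2j+1)!}\,x^{2j+1}>0$$

for $b\le2$ and $x>0$. So $f''<0$ on $(0,\infty)$, and we take $\tilde f=f$.

In the second case $f(s)=\max(\sqrt s,\mu)$. We take $\tilde f(s)=(1+s)/2$ for $s\le1$ and $\tilde f(s)=\sqrt s$ for $s\ge1$. Then $\tilde f\ge f$ because $\mu\le1/2$.

Put $\tilde n(s)=\tilde f(s)-\sqrt s$ and

$$\tilde V(m)=V_0(m)-\frac1{2\pi}\int_{m^2}^\infty\tilde n(s)\,ds,\qquad\text{so that}\qquad\frac{d\tilde V}{d(m^2)}=\frac{\tilde f(m^2)-1}{2\pi}.\tag{16}$$

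In the first case $\tilde V=V$. In the second, $\tilde V$ is strictly decreasing on $[0,1]$ and equals $V$ on $[1,\infty)$. So it suffices to prove

$$\Omega(\sigma)\ge\tilde V(\|\sigma\|),\quad\text{with equality only for constant }\sigma.\tag{17}$$

Let $\kappa(s)=\int_{\max(s,1)}^\infty(r-s)r^{-4}dr$. This function is convex, with $\kappa''=s^{-4}$ for $s>1$ and $\kappa''=0$ for $s<1$. In both cases $\tilde f''\le-c_1s^{-3/2}$ on $s>1$ for some $c_1>0$. Hence $\nu=\tilde n+c_1\kappa$ satisfies $\nu''\le s^{-3/2}/4$, and $\nu''=O(s^{-4})$ at infinity. For $\eta>0$ consider

$$\Phi(s)=\varphi_\Lambda(\sqrt s)-\nu(s)+\eta(1+s)^{-3/2}.$$

The second derivative of the first term is

$$(4\pi)^{-1/2}\int_{\Lambda^{-2}}^\infty t^{1/2}e^{-ts}dt\;\ge\;\max\big(0,\tfrac14s^{-3/2}-\Lambda^{-3}\big).$$

For $s$ beyond some $S(\eta)$, the second derivative of the $\eta$ term dominates $\nu''$. On $(0,S(\eta)]$ it dominates $\Lambda^{-3}$ once $\Lambda$ is large. Thus $\Phi$ is convex for large $\Lambda$. It tends to zero at infinity, so it is also nonnegative.

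Apply Lemma 1(a) to $\Phi$. The counterterms in (2) are the same for $\sigma$ and for the constant $\|\sigma\|$. Letting $\Lambda\to\infty$ and then $\eta\to0$, and using $n(\sqrt s)\le\tilde n(s)$, we get

$$\Omega(\sigma)\ge\Omega_0(\sigma)-\mathcal T\tilde n(H^2)\ge\tilde V(\|\sigma\|)+c_1\Big[\mathcal T\kappa(H_\sigma^2)-\mathcal T\kappa\big(H^2_{\|\sigma\|}\big)\Big].$$

By Lemma 1(a) the bracket is positive unless $\sigma$ is constant. This proves (17).

**(ii)** Below, $C$ denotes absolute constants. Let $t\le1/16$, so that $t\mu^2\le1/4$. Then $e^{-ts}(1+2t^2\mu^2s)$ is convex in $s$. The symmetry of the spectrum and Lemma 1(a) give

$$\mathcal Te^{-t(H-\mu)^2}\ge e^{-t\mu^2}\,\mathcal Te^{-tH^2}(1+2t^2\mu^2H^2)\ge\frac{\big(1-t\mu^2-t\|\sigma\|^2\big)(1+2t\mu^2)}{2\pi t}.$$

Since $0\le1-\vartheta(t)\le2e^{-1/4t}$, it follows that $I_t(\sigma)\ge-Ct(1+\|\sigma\|^2)$. Hence for $4\le K\le\Lambda\le\infty$,

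$$\Omega^\Lambda(\sigma)\ge\Omega^K(\sigma)-C(1+\|\sigma\|^2)/K.\tag{18}$$

Dropping the positive heat trace in (2) gives

$$\Omega^K(\sigma)\ge\Big(\frac K{2\pi^{3/2}}-\frac1{2\pi}\Big)\|\sigma\|^2-CK^3.$$

Fixing a large $K=K_0$ in these two bounds, we obtain

$$\Omega^\Lambda(\sigma)\ge\|\sigma\|^2-C\qquad(K_0\le\Lambda\le\infty).\tag{19}$$

Write $V^K(m)=\Omega^K(m)$. By (9), $I_t(m)=O(t)$ as $t\to0$, uniformly for bounded $m$. Together with (19) this shows that $\inf V^K\to\min V$ as $K\to\infty$, uniformly in $\mu\le2$ and $T\le1$.

Now we use the wave packets. By (9), for every constant $m$,

$$\mathcal Te^{-t(H_m-\mu)^2}\le\frac1{2\pi}\Big(\frac1t+\mu\sqrt{\frac\pi t}\Big).$$

Also $1-e^{-t\rho}\le\min(t\rho,\sqrt{t\rho})$, and $\|\sigma\|^2=\langle m^2\rangle+\langle v\rangle$ in the notation of Lemma 1(b). So (12) gives

$$I_t(\sigma)\ge\big\langle I_t(m(y))\big\rangle+\frac{\langle v\rangle}{2\pi}-C\langle\rho+\sqrt\rho\rangle.$$

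Integrate over $t\ge K^{-2}$. The total coefficient of $\langle v\rangle$ in $\Omega^K$ is positive for $K\ge4$, so this term can be dropped. With (18) we arrive at

$$\Omega(\sigma)\ge\inf V^K-\frac{C(1+\|\sigma\|^2)}K-CK\big(\langle\rho\rangle+\langle\rho\rangle^{1/2}\big).\tag{20}$$

Suppose that $\Omega(\sigma)\le\min V-\delta$. Since $\min V\le0$, (19) gives $\|\sigma\|^2\le C$. Fix $K$ so large that the first two terms on the right of (20) together are at least $\min V-\delta/2$. Then $\langle\rho\rangle\ge c_2$ for some $c_2=c_2(\delta)>0$ and every $\ell$.

Since $\rho\le2\ell^{-2}+2v$, the choice $\ell^2=4/c_2$ gives $\langle v\rangle\ge c_2/4$. Finally,

$$\langle v\rangle=\sum_q\big(1-e^{-\ell^2q^2/2}\big)|\sigma_q|^2\le\tfrac12\ell^2q_0^2\|\sigma\|^2+\sum_{|q|\ge q_0}|\sigma_q|^2.$$

For small $q_0$ this proves (15). ∎

**Theorem 2:** *There are a field $\sigma_*$, a number $\delta>0$, and a neighborhood $U$ of the segment $\{T=0,\ 0.9999M\le\mu\le M\}$ in the half plane $T\ge0$, such that*

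$$\Omega(\sigma_*)\le\min_mV(m)-2\delta\qquad\text{for all }(\mu,T)\in U.\tag{21}$$

*For these parameters no constant is a global minimum. Every field with $\Omega(\sigma)\le\inf\Omega+\delta$ satisfies (15).*

**Proof:** Let

$$u(x)=\frac{\sqrt{3/\pi}}{R}\Big(1+\frac{x^2}{R^2}\Big)^{-2},\qquad w=4\pi u^2=\frac{12}{R^2}\Big(1+\frac{x^2}{R^2}\Big)^{-4}.$$

The substitution $s=x^2/R^2$ gives $\int u^2=1$ and

$$\int|\nabla u|^2=\frac{12}{5R^2},\qquad\int wu^2=\frac{36}{7R^2},\qquad\int w^2=\frac{144\pi}{7R^2},\qquad\int|\nabla w|^2=\frac{128\pi}{R^4}.\tag{22}$$

Take $R=20$. Then $w\le0.03$. Since $\sqrt s\,(1+s)^{-5}<0.2$, also $|\nabla w|\le0.0024$.

Multiply $u$ by a smooth radial cutoff at a large radius, normalize it again, and define $w=4\pi u^2$ as before. As the radius tends to infinity, the integrals (22) and the suprema of $w$ and $|\nabla w|$ converge to their previous values. We fix the radius so large that the strict numerical inequalities below hold.

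Let $Q$ be a square containing the support of $u$ in its interior. Put $\sigma_*=\sqrt{1-w}$ on $Q$ and extend it periodically. Then

$$\sigma_*^2>0.969,\qquad|\nabla\sigma_*|=\frac{|\nabla w|}{2\sigma_*}<0.0013,\qquad y_\pm>0.967.$$

We first bound the vacuum energy. The function $y\mapsto V_0(\sqrt y)$ has its minimum $-1/6\pi$ at $y=1$. Its second derivative is $y^{-1/2}/4\pi$, which is less than $1.017/4\pi$ for $y\ge0.967$. Since $y_\pm-1=-w\pm|\nabla\sigma_*|$, Taylor's formula and (14) give

$$|Q|\Big(\Omega_0(\sigma_*)+\frac1{6\pi}\Big)\le\frac{1.017}{8\pi}\int\Big(w^2+\frac{|\nabla w|^2}{4\cdot0.969}\Big)<0.0066.\tag{23}$$

Indeed, without the cutoff the middle expression is $1.017\,(0.0064285\ldots+0.0000257\ldots)<0.00657$.

Next we bound the matter term. For all $T\ge0$ one has $n(\lambda)\ge(\mu-|\lambda|)_+$, and $(\mu-\sqrt s)_+$ is convex in $s$. So Lemma 1(c) gives

$$|Q|\,\mathcal T\,n(H_{\sigma_*})\ge2(\mu-\varepsilon)\ge(1-\varepsilon^2)-2(1-\mu).\tag{24}$$

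Here

$$1-\varepsilon^2=\int wu^2-\int|\nabla u|^2>0.00685,$$

because the value without the cutoff is $96/(35R^2)=0.006857\ldots$

Inserting (23) and (24) in (3), we find for all $\mu$ and $T$

$$\Omega(\sigma_*)\le-\frac1{6\pi}+\frac{2(1-\mu)-0.00025}{|Q|}.\tag{25}$$

On the segment one has $\min V=-1/6\pi$, and the last numerator is at most $-0.00005$. By (4), $V$ is continuous in $(\mu,T)$ uniformly in $m$, so $\min V$ is continuous. Hence (21) holds on a neighborhood $U$ of the segment, which we take inside $\{\mu\le2,\ T\le1\}$.

Finally, $\inf\Omega$ is finite by (19). A field with $\Omega(\sigma)\le\inf\Omega+\delta$ has $\Omega(\sigma)\le\min V-\delta$, so Theorem 1(ii) applies. ∎

For the last theorem we use the following facts about the one-dimensional operator $h=-i\tau_1\partial_1+\tau_3\sigma(x_1)$ with smooth real periodic $\sigma$; see [14]. Let $\mathcal N$ be its integrated density of states, normalized by $\mathcal N(0)=0$, and let $\gamma\ge0$ be its Lyapunov exponent. Then $\gamma$ is bounded and integrable, and

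$$\pi\mathcal N(\lambda)=\lambda+\frac1\pi\,\mathrm{p.v.}\!\int\frac{\gamma(t)}{t-\lambda}\,dt,\qquad\int\gamma(t)\,dt=\frac\pi2\|\sigma\|^2.\tag{26}$$

The use of one-dimensional trace identities for higher-dimensional spectral bounds is familiar from [15].

**Theorem 3:** *If $\sigma$ depends on one coordinate only, then (5) holds for all $\mu,T\ge0$.*

**Proof:** By rotation invariance we may assume $\sigma=\sigma(x_1)$. Since $\tau_2$ anticommutes with $h$, one has $H^2=h^2-\partial_2^2$. Therefore

$$N_\sigma(E^2)=\frac1\pi\int_{-E}^E\sqrt{E^2-\lambda^2}\,d\mathcal N(\lambda)=\frac1\pi\int_{-E}^E\frac{\lambda\,\mathcal N(\lambda)}{\sqrt{E^2-\lambda^2}}\,d\lambda.$$

Insert (26) and move the Hilbert transform to the other factor. This is allowed because $\gamma\in L^3$ and that factor is in $L^{3/2}$. With

$$\mathrm{p.v.}\!\int_{-E}^E\frac{\lambda\,d\lambda}{(t-\lambda)\sqrt{E^2-\lambda^2}}=-\pi+\frac{\pi|t|}{\sqrt{t^2-E^2}}\,1(|t|>E)$$

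one obtains

$$N_\sigma(E^2)=\frac{E^2-\|\sigma\|^2}{2\pi}+\frac1{\pi^2}\int_{|t|>E}\frac{|t|\,\gamma(t)}{\sqrt{t^2-E^2}}\,dt.\tag{27}$$

The last term is nonnegative, and $N_\sigma\ge0$. By (9), the bounded function $D=N_\sigma-N_{\|\sigma\|}$ is therefore nonnegative.

Integrate by parts in (2) and (3). As $\Lambda\to\infty$, $-\frac d{ds}\varphi_\Lambda(\sqrt s)$ increases to $1/(2\sqrt s)$. Hence

$$\Omega(\sigma)-V(\|\sigma\|)=\int_0^\infty f'(s)\,D(s)\,ds\ge0.\qquad∎$$

## III. The Effective Potential with a Bare Mass

A bare fermion mass breaks the symmetry $\sigma\to-\sigma$. After a shift of $\sigma$ it appears as a linear term,

$$\Omega_r(\sigma)=\Omega(\sigma)-r\langle\sigma\rangle,\qquad V_r(m)=V(m)-rm,\qquad r>0.\tag{28}$$

Both the homogeneous and the inhomogeneous region survive this perturbation.

**Corollary:** *(i) Under the assumptions of Theorem 1(i), $\Omega_r$ has a unique global minimum for every $r>0$. It is the positive constant $m$ which solves*

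$$m\,\big(f(m^2)-M\big)=\pi r.\tag{29}$$

*(ii) Let $U$, $\sigma_*$ and $\delta$ be as in Theorem 2. There is $r_0>0$ such that, for $r\le r_0$ and $(\mu,T)\in U$,*

$$\Omega_r(\sigma_*)\le\min V_r-\delta.$$

*Every field with $\Omega_r(\sigma)\le\inf\Omega_r+\delta/2$ satisfies (15).*

**Proof:** Again $M=1$.

**(i)** By (17) and $\langle\sigma\rangle\le\|\sigma\|$,

$$\Omega_r(\sigma)\ge\tilde V(\|\sigma\|)-r\|\sigma\|,$$

with equality only for nonnegative constants. By (16), the derivative of $\tilde V(m)-rm$ is $m(\tilde f(m^2)-1)/\pi-r$. It is negative as long as $\tilde f(m^2)\le1$, and strictly increasing and unbounded afterwards. So it has exactly one positive zero, which is the minimum.

In the first case of Theorem 1(i), $\tilde f=f$ and $\tilde V=V$ everywhere. In the second case the zero lies in $m>1$, where these identities also hold. This proves (i).

**(ii)** Let $r\le1$. By (19), every field with $\Omega_r(\sigma)\le0$ or $\Omega(\sigma)\le0$ has $\|\sigma\|\le C$, and hence $|\Omega_r(\sigma)-\Omega(\sigma)|\le Cr$.

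Since $V(0)\le0$, this applies to the minimizing constants and gives $|\min V_r-\min V|\le Cr$. It also applies to $\sigma_*$. For small $r$, (21) therefore yields $\Omega_r(\sigma_*)\le\min V_r-\delta$.

A field with $\Omega_r(\sigma)\le\inf\Omega_r+\delta/2$ then has $\Omega_r(\sigma)\le0$, and

$$\Omega(\sigma)\le\min V-\tfrac32\delta+2Cr\le\min V-\delta$$

for small $r$. Now Theorem 1(ii) gives (15). ∎
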